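\documentclass[11pt]{amsart}
\usepackage{hyperref}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title[Fooling juntas by averaging over shifts]{Fooling polylogarithmic juntas by averaging over shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic task in parallel derandomization is to find a point at which a sum of $w$-juntas is at least its mean. Harris (2017) showed that, given an oracle for conditional expectations, this can be done deterministically in time nearly linear in $w$, with no exponential dependence on $w$ in the processor count. His proof uses Fourier expansions, a code adapted to the Fourier characters, a search through the seed of that code, and small-bias probability spaces.

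We give a short, self-contained proof of the full theorem. The main step is to average the objective function over a small set of shifts. This makes nearly all the summands constant, and we recurse on the rest. The shifts come from one explicit family, which also serves to partition the variables and to query the oracle. As an application of the same construction, we recover Harris's theorem on fooling neighborhoods.
\end{abstract}

\maketitle

\section{Introduction}
Consider a function $S(x) = \sum_{j=1}^m f_j(x)$ on $\{0,1\}^n$, in which each $f_j$ is a \emph{$w$-junta}: its value is determined by the coordinates in a given set $Y_j$ of size at most $w$. The analysis of a randomized algorithm often comes down to computing $\bE[S(X)]$ for a uniformly random $X$. To derandomize the algorithm, we must then produce a vector $x$ with $S(x) \geq \bE[S(X)]$.

If conditional expectations of the $f_j$ can be computed, a sequential algorithm simply fixes one variable after another. A parallel algorithm has to fix many variables at once. Luby \cite{luby} and Berger \& Rompel \cite{br} did so by generating $X$ from a short seed through a linear code and fixing the seed instead. For general juntas, this takes a number of processors exponential in $w$.

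The main theorem of Harris \cite[Theorem 3.8]{harris} removes this dependence. Suppose that conditional expectations, given the values of some of the variables, can be computed in $C_1$ time on $C_2$ processors. Then $x$ can be found in $\tilde O(C_1(1 + \frac{w}{\log mn}))$ time on $w^{O(1)} C_2^{1+o(1)}$ processors. This is the engine of his NC algorithm for the Lov\'asz Local Lemma with bad-events on polylogarithmically many variables. The purpose of this paper is to give a simpler proof.

\subsection{Earlier approaches}
The proof in \cite{harris} first partitions the variables, using a technique of Alon \& Srinivasan \cite{as} and the small-bias spaces of Naor \& Naor \cite{nn}, so that each $f_j$ has $o(\log mn)$ variables in each part. Most of the work lies in fixing one part. The summands are expanded into Fourier characters. Next, in the line of Schulman \cite{schulman} and Chari et al.\ \cite{crs}, a code is built for which all these characters are unbiased; this takes two nested greedy searches over evaluations of multivariate polynomials. A further search then fixes the seed of the code.

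We know of no other proof of the theorem. Later work on parallel derandomization treats other kinds of objective functions, such as bilinear forms \cite{bilinear}, finite automata \cite{gh}, and sums of $2$-juntas. For the last of these, Hutton \& Melrod \cite{hm} give a short linear-work algorithm based on the methods of Luby and Han.

\subsection{Our contributions and overview}
Our starting point is the following observation. For a list $\Omega$ of vectors, let
$$
S'(x) = \bE_{z \sim \Omega}[S(x \oplus z)].
$$
Then $S'$ has the same mean as $S$, and for any $x'$, some shift $x' \oplus z$ is at least as good for $S$ as $x'$ is for $S'$. Moreover, each summand on whose variables $\Omega$ is uniform has become a constant. So $\Omega$ need only be uniform on \emph{most} of the sets $Y_j$, since the other summands form a much smaller instance of the same problem.

In Section~\ref{most-sec}, we write down a family of such lists which does not depend on the instance. In Section~\ref{junta-sec}, we use it to prove the theorem. These two sections rely only on standard PRAM primitives, the Vandermonde determinant and the Schwartz--Zippel lemma. In Section~\ref{all-sec}, which is not needed for the main theorem, we also derive the neighborhood-fooling algorithm of \cite[Theorem 2.11]{harris}.

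Several of the ingredients are borrowed. The family combines the power sums of BCH codes \cite{abi} with evaluation at a random point, as in the standard small-bias constructions \cite{nn, aghp}. The potential function that we use to split the variables is that of \cite[Lemma 3.6]{harris}, which follows \cite{as}. Disposing of most constraints in each of several stages is the strategy of \cite{schulman, crs, harris} for Fourier characters. A single averaging step, with $\Omega = \{0^n, 1^n\}$, is used in \cite{hm} to symmetrize $2$-juntas. Our contribution is to iterate the averaging directly on truth-tables, and to run the whole algorithm from one family.

\subsection{Notation and conventions}
\label{notation-sec}
We use the model of \cite{harris}, the deterministic EREW PRAM. \emph{Complexity} $(C_1, C_2)$ means time $C_1$ on $C_2$ processors. \emph{Quasi-complexity} $(C_1, C_2)$ means complexity $(\tilde O(C_1), C_2^{1+o(1)})$, where $\tilde O(T) = T (\log T)^{O(1)}$. As in \cite{harris}, we do not track the precision of the values of $f_j$, and independent oracle calls may be run side by side.

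Logarithms are to base two, $[n] = \{1, \dots, n\}$, and $\oplus$ is coordinatewise XOR. We write $z \sim \Omega$ for a uniform draw from a list $\Omega$, counting repeated entries with multiplicity. The vector $X$ is always uniform on $\{0,1\}^n$. We take $1 \leq w \leq n$, and we set
$$
N = mn, \qquad \ell = 1 + \lfloor \log n \rfloor, \qquad t = \Big\lceil \frac{\log N}{\log \log \log N} \Big\rceil .
$$
We may assume that $N$ exceeds any given constant, as otherwise we can try every $x$. Thus
\begin{equation}
\label{t-eqn}
t \geq 4, \qquad \ell \leq 2^t, \qquad 2^{O(t)} = N^{o(1)}, \qquad N^{1/t} \leq \log \log N.
\end{equation}

We call a computation \emph{cheap} if it takes $\tilde O(\log N)$ time on $2^{O(t)}(n + mw)$ processors. Sorting, broadcasting, simultaneous table look-ups, sums and maxima over $2^{O(t)}(n + mw)$ items are cheap, and so is arithmetic on that many integers of $\polylog(N)$ bits. A sequence of $O(\log \log N)$ cheap computations is again cheap.

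\section{Fooling most neighborhoods}
\label{most-sec}
\begin{definition}
A list $\Omega$ of vectors in $\{0,1\}^n$ \emph{fools} a set $U \subseteq [n]$ if, for $z \sim \Omega$, the restriction of $z$ to $U$ is uniform on $\{0,1\}^U$.
\end{definition}

A \emph{code of length $L$} is a sequence of vectors $A(1), \dots, A(n) \in GF(2)^L$. It defines a list $\Omega^A$, with one entry $(A(1) \cdot y, \dots, A(n) \cdot y)$ for each $y \in GF(2)^L$. If the vectors $A(i)$ for $i \in U$ are linearly independent, then $y \mapsto (A(i) \cdot y)_{i \in U}$ is a surjective linear map, and so $\Omega^A$ fools $U$.

Our codes are evaluations of the following polynomials over $GF(2)$. For $i \in [n]$, let $p_i(\beta)$ be the polynomial whose coefficients are the binary digits of $i$. These are distinct and have degree less than $\ell$. Given an integer $k \geq 1$, define
$$
P_i(\alpha, \beta) = \sum_{h=0}^{k-1} \alpha^h p_i(\beta)^h .
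$$

\begin{proposition}
\label{poly-prop}
Let $F$ be a finite field of characteristic two, and let $D \subseteq [n]$ with $1 \leq |D| \leq k$. For $(a,b) \sim F^2$, we have $\sum_{i \in D} P_i(a,b) = 0$ with probability at most $k \ell/|F|$.
\end{proposition}
\begin{proof}
The coefficient of $\alpha^h$ in $\sum_{i \in D} P_i$ is $\sum_{i \in D} p_i^h$. These coefficients cannot vanish for all $h < |D|$, because the Vandermonde matrix $(p_i^h)_{h < |D|,\, i \in D}$ is non-singular over $GF(2)(\beta)$. So $\sum_{i \in D} P_i$ is a non-zero polynomial of total degree at most $k \ell$. By the Schwartz--Zippel lemma \cite{schwartz}, a non-zero polynomial of total degree $d$ vanishes on at most a $d/|F|$ fraction of $F^2$.
\end{proof}

\begin{lemma}
\label{family-lemma}
We can cheaply construct a family $\mathcal F$ of $2^{8t}$ lists, each of $2^{4t}$ vectors in $\{0,1\}^n$, such that every set $U \subseteq [n]$ with $|U| \leq t$ is fooled by all but at most a $2^{-t}$ fraction of the lists.
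\end{lemma}
\begin{proof}
Take $k = t$ and $F = GF(2^{4t})$, identified additively with $GF(2)^{4t}$. For each $(a,b) \in F^2$, put into $\mathcal F$ the list $\Omega^A$ of the code $A(i) = P_i(a,b)$. This list fools $U$ unless $\sum_{i \in D} A(i) = 0$ for some non-empty $D \subseteq U$. By Proposition~\ref{poly-prop} and a union bound, the fraction of pairs for which this happens is at most $2^t \cdot t \ell / 2^{4t} \leq 2^{-t}$.

An irreducible polynomial defining $F$ is found cheaply by exhaustive search. All values $P_i(a,b)$ are then computed in parallel by repeated squaring and summation, in $(\log \log N)^{O(1)}$ rounds of field operations on $4t$-bit elements.
\end{proof}

We fix this family, and let $\Omega^*$ be the concatenation of its lists. So $\Omega^*$ has $2^{12t}$ entries, and drawing $z \sim \Omega^*$ amounts to drawing $\Omega \sim \mathcal F$ and then $z \sim \Omega$.

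\section{Fooling sums of juntas}
\label{junta-sec}
The algorithm uses $\mathcal F$ in three ways:
\begin{enumerate}
\item We optimize a sum of $t$-juntas, given by truth-tables, by averaging over lists in $\mathcal F$.
\item We split the variables along vectors of $\Omega^*$, until each $f_j$ is a $t$-junta on each part.
\item We obtain the truth-tables for a part by querying the oracle at the vectors of $\Omega^*$.
\end{enumerate}

\subsection{Averaging over shifts}
\begin{lemma}
\label{shift-lemma}
Let $g_1, \dots, g_r : \{0,1\}^n \rightarrow \mathbf R$ with $r \leq m$, where each $g_j$ is given by its truth-table on a set $U_j$ of at most $t$ variables. Then we can cheaply find $x$ with $\sum_j g_j(x) \geq \sum_j \bE[g_j(X)]$.
\end{lemma}
\begin{proof}
If $r = 0$, return any $x$. Otherwise, by Lemma~\ref{family-lemma}, some $\Omega \in \mathcal F$ fools all but at most $2^{-t} r$ of the sets $U_1, \dots, U_r$. Find it by trying every list, and define
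$$
g'_j(x) = \bE_{z \sim \Omega}[g_j(x \oplus z)].
$$
The function $g'_j$ depends only on $U_j$ and has the same mean as $g_j$. If $\Omega$ fools $U_j$, then $g'_j$ is constant, and so equals its mean everywhere. Apply the lemma recursively to the remaining functions $g'_j$, obtaining a vector $x'$. Then
$$
\bE_{z \sim \Omega} \Bigl[ \sum_{j=1}^r g_j(x' \oplus z) \Bigr] = \sum_{j=1}^r g'_j(x') \geq \sum_{j=1}^r \bE[g_j(X)],
$$
and we return the best of the vectors $x' \oplus z$ for $z \in \Omega$.

At each level of the recursion, we count the patterns of each list on each $U_j$, tabulate the $g'_j$, and evaluate $\sum_j g_j$ at $2^{4t}$ points. All of this is cheap. The number of functions falls by a factor of $2^t$ per level, so there are $O(1 + \frac{\log m}{t}) = O(\log \log \log N)$ levels.
\end{proof}

\subsection{Splitting the variables}
For $V \subseteq [n]$, define
$$
\Phi(V) = \sum_{j=1}^m \binom{|Y_j \cap V|}{t}.
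$$
This is an integer of $O(\log^2 N)$ bits, and it is zero exactly when $|Y_j \cap V| < t$ for all $j$.

\begin{lemma}
\label{split-lemma}
Any $V \subseteq [n]$ can be cheaply partitioned into $V_0, V_1$ with $\Phi(V_0) + \Phi(V_1) \leq 2^{2-t} \Phi(V)$.
\end{lemma}
\begin{proof}
Draw $z \sim \Omega^*$ and let $V_b = \{ i \in V \mid z_i = b \}$. The value $\Phi(V)$ counts the pairs $(j, U)$ where $U$ is a $t$-element subset of $Y_j \cap V$, and $\Phi(V_0) + \Phi(V_1)$ counts those pairs for which $z$ is constant on $U$. By Lemma~\ref{family-lemma}, this event has probability at most $2^{1-t} + 2^{-t} < 2^{2-t}$. So some $z \in \Omega^*$ gives the bound, and we try them all in parallel.
\end{proof}

\subsection{The partial-expectations oracle}
A \emph{partial assignment} is a vector $\sigma \in \{0,1,?\}^n$. We write $\bE_{\sigma}$ for the expectation when each ``?'' is replaced by an independent fair coin. For $z \in \{0,1\}^n$, we write $\sigma[V \leftarrow z]$ for the partial assignment that agrees with $z$ on $V$ and with $\sigma$ elsewhere.

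\begin{definition}[\cite{harris}]
A \emph{partial-expectations oracle (PEO)} for $f_1, \dots, f_m$ is an algorithm that takes a partial assignment $\sigma$ and returns the $m$ values $\bE_{\sigma}[f_1], \dots, \bE_{\sigma}[f_m]$.
\end{definition}

We maintain a global partial assignment $\sigma$, which starts as $(?, \dots, ?)$, and we call \textsc{Fix}$([n])$.

\begin{algorithm}[H]
\centering
\begin{algorithmic}[1]
\If{$\Phi(V) > 0$}
\State Split $V$ into $V_0, V_1$ by Lemma~\ref{split-lemma}.
\State Run \textsc{Fix}$(V_0)$, and then run \textsc{Fix}$(V_1)$.
\Else
\State Query the PEO at $\sigma[V \leftarrow z]$ for all $z \in \Omega^*$ in parallel.
\State From the answers, tabulate the functions $g_j(z) = \bE_{\sigma[V \leftarrow z]}[f_j]$.
\State Apply Lemma~\ref{shift-lemma} to $g_1, \dots, g_m$ to get $x$, and replace $\sigma$ by $\sigma[V \leftarrow x]$.
\EndIf
\end{algorithmic}
\caption{\textsc{Fix}$(V)$}
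\end{algorithm}

\begin{theorem}
\label{main-thm}
Let $S = \sum_{j=1}^m f_j$ be a sum of $w$-juntas on $\{0,1\}^n$, with a PEO of complexity $(C_1, C_2)$. Then a vector $x$ with $S(x) \geq \bE[S(X)]$ can be found in time
$$
(C_1 + \log N) \Bigl( 1 + \frac{w}{\log N} \Bigr) (\log \log N)^{O(1)}
$$
on $N^{o(1)} (C_2 + n + mw)$ processors.

In particular, under the convention of \cite{harris} that $C_1 = \Omega(\log mn)$ and $C_2 = \Omega(m+n)$, the quasi-complexity is $(C_1 (1 + \frac{w}{\log mn}), w C_2)$.
\end{theorem}
\begin{proof}
Each split reduces the integer $\Phi$, so the recursion terminates, and the sets at its leaves partition $[n]$. Consider a leaf $V$. Since $\Phi(V) = 0$, the function $g_j$ depends only on the set $U_j = Y_j \cap V$, which has size less than $t$. Some list in $\mathcal F$ fools $U_j$, so every pattern on $U_j$ occurs in $\Omega^*$. The answers of the PEO therefore contain the whole truth-table of $g_j$, and we extract it by sorting.

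When this leaf is reached, $\sigma$ is still ``?'' throughout $V$. Hence $\bE[g_j(X)] = \bE_{\sigma}[f_j]$, and Lemma~\ref{shift-lemma} gives
$$
\bE_{\sigma[V \leftarrow x]}[S] = \sum_j g_j(x) \geq \sum_j \bE[g_j(X)] = \bE_{\sigma}[S].
$$
So $\bE_{\sigma}[S]$ never decreases. At the end, $\sigma$ lies in $\{0,1\}^n$ and satisfies $S(\sigma) \geq \bE[S(X)]$.

It remains to count the calls to \textsc{Fix}. Let $R = \Phi([n])^{1/(t-2)}$. By Lemma~\ref{split-lemma}, a call at depth $d$ has $\Phi(V) \leq (R/2^d)^{t-2}$, so it can split only if $2^d \leq R$. Thus at most $2R$ calls split, and there are at most $1 + 4R$ calls in all. Since $ew/t \leq n$, we have
$$
\Phi([n]) \leq m \binom{w}{t} \leq m (ew/t)^t \leq N^2 (ew/t)^{t-2}.
$$
By (\ref{t-eqn}), it follows that
$$
R \leq N^{4/t} \cdot \frac{ew}{t} \leq \frac{e w (\log \log N)^5}{\log N}.
$$
Apart from its recursive calls, each call performs a cheap computation and at most one parallel round of $2^{12t}$ queries. This takes $C_1 + \tilde O(\log N)$ time on $2^{O(t)}(C_2 + n + mw)$ processors, which gives the stated bounds. Under the convention of \cite{harris}, we have $\log \log N = O(\log C_1)$ and $N^{o(1)} = C_2^{o(1)}$, and the last claim follows.
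\end{proof}

\subsection{Comparison with the previous proof}
Lemma~\ref{shift-lemma} takes the place of three stages of the argument in \cite{harris}: the Fourier expansion (Proposition 2.2 and Lemma 3.2 there), the construction of a code unbiased for every character (Propositions 2.7 and 2.8 and Theorem 2.9), and the search through its seed (Theorem 3.1). The appeal to small-bias spaces (Theorem 3.5) is also unnecessary, since the family used for the shifts is already good enough for splitting. Some of those results cover characters of arbitrary size and so have other uses, such as finding heavy codewords; we do not reprove them.

There are two small by-products. The factor $w^{O(1)}$ in the processor count becomes $w^{1+o(1)}$. Also, one PEO query assigns the same values to the variables of every $f_j$, so tabulating all the $g_j$ together needs queries that show every pattern on every $U_j$. This point is left implicit in \cite{harris}, and $\Omega^*$ settles it.

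The results of \cite{harris} on non-binary variables, rainbow coloring and the Lov\'asz Local Lemma use Theorem 3.8 only through its statement, so Theorem~\ref{main-thm} can be substituted for it.

\section{Application: fooling all neighborhoods}
\label{all-sec}
Proposition~\ref{poly-prop} also gives a direct proof of \cite[Theorem 2.11]{harris}, which answered a question of Schulman \cite{schulman}. We keep the idea from \cite{harris} of counting linear dependencies by a rank computation, but choose each block of the code in a single step. We use Mulmuley's theorem \cite{mulmuley} that the rank of a matrix over $GF(2)$ with dimensions at most $K$ can be computed with complexity $(\polylog(K), \poly(K))$.

\begin{theorem}
Let $E$ be a collection of $m$ subsets of $[n]$, each of size at most $w$. With quasi-complexity $(w + \log mn, (m+n) \poly(w))$, we can find a code $A$ of length at most $(1+o(1))(w + \log m)$ such that $\Omega^A$ fools every set in $E$.
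\end{theorem}
\begin{proof}
Let $M = mw$ and $K = w + \log m$, so that $\log M \leq K$. After discarding unused coordinates, we may assume $n \leq M$. Let $s = \lceil \log M / \log \log M \rceil$, let $k = w$, and let $F$ be the smallest field of characteristic two with $|F| \geq 2^s w \ell$. Each triple $(a,b,c) \in F^3$ defines a code $B$ of length $s$, in which $B(i)$ is the first $s$ bits of $c P_i(a,b)$.

Fix $D$ with $1 \leq |D| \leq w$, and draw the triple at random. By Proposition~\ref{poly-prop}, the sum $\sum_{i \in D} P_i(a,b)$ is zero with probability at most $2^{-s}$. When it is non-zero, its product with $c$ is uniform on $F$. So $\sum_{i \in D} B(i) = 0$ with probability at most $2^{1-s}$.

For a code $A$, let $\Psi(A)$ count the pairs $(U, D)$ with $\emptyset \neq D \subseteq U \in E$ and $\sum_{i \in D} A(i) = 0$. Then
$$
\Psi(A) = \sum_{U \in E} \bigl( 2^{|U| - \operatorname{rank} \{A(i) \mid i \in U\}} - 1 \bigr).
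$$
Start from the code of length zero, which has $\Psi < 2^K$, and repeatedly append the block $B$ that minimizes $\Psi$. Each round multiplies $\Psi$ by at most $2^{1-s}$. After $r = \lceil K/(s-1) \rceil$ rounds we have $\Psi = 0$, and so $\Omega^A$ fools every set in $E$. The length is $rs \leq \frac{s}{s-1} K + s = (1+o(1))K$ as $M \rightarrow \infty$.

A round computes $m |F|^3$ ranks of matrices with dimensions $O(K)$, and then adds and compares $M^{O(1)}$ integers of $O(K)$ bits. This takes $\log M \cdot \polylog(K)$ time on $m^{1+o(1)} \poly(w)$ processors; the same bounds suffice to construct $F$ and the blocks. Since $r = O(K \log \log M / \log M)$, the rounds take $\tilde O(K)$ time in total.
\end{proof}

\end{document}
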